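\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Dominoes tiling a common figure in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a conjecture of Keevash and Lim: for any finitely many arithmetic progressions in $\ZZ^d$, there is a finite non-empty set that each of them tiles by translations. For pairwise non-parallel progressions, we determine the possible sizes of such a set up to finitely many exceptions. We also classify the shapes that can take the place of progressions.
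\end{abstract}

\section{Introduction}

A set $D\subset\ZZ^d$ \emph{tiles} $B$ if $B$ is a disjoint union of translates of $D$. A \emph{common figure} for $D_1,\dots,D_k$ is a finite non-empty set tiled by each of them. Sagdeev~\cite{MO} asked whether any finitely many \emph{dominoes} (two-element sets) in $\ZZ^2$ have a common figure. The sumset $D_1+\dots+D_k$ works when the sum is direct, but in general it overlaps itself. Small cases are already intricate: the figure found by Tikhomirov for five short dominoes has 416 cells (see \cite{KL}).

Keevash and Lim~\cite[Theorem 1.2]{KL} recently answered the question positively. Their theorem covers all \emph{arithmetic progressions} (APs) in the plane, meaning sets $\{a,a+v,\dots,a+(q-1)v\}$ with $v\neq0$ and $q\ge2$. They left higher dimensions open.

\begin{conj}[{\cite[Conjecture 8.1]{KL}}]
For $d\geq3$, any finitely many APs in $\ZZ^d$ have a common figure.
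\end{conj}

We are not aware of earlier progress on this conjecture. We prove it in full.

\begin{thm}\label{thm:main}
For every $d$, any finitely many APs in $\ZZ^d$ have a common figure.
\end{thm}

The proof does not assume the planar case, and it gives the following further information, which is not in \cite{KL} even for $d=2$.

\begin{thm}\label{thm:size}
Let $D_1,\dots,D_k\subset\ZZ^d$ be pairwise non-parallel APs and let $q=|D_1|\cdots|D_k|$. The size of every common figure is a multiple of $q$, and every sufficiently large multiple of $q$ is the size of a common figure.
\end{thm}

An \emph{affine copy} of $S\subset\ZZ^d$ is a subset of $\ZZ^d$ that is the image of $S$ under an invertible affine map of $\RR^d$. Thus dominoes are the affine copies of one domino. Theorem~\ref{thm:main} turns out to account for every shape for which Sagdeev's question has a positive answer.

\begin{thm}\label{thm:shapes}
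Let $S\subset\ZZ^d$ be finite with $|S|\ge2$. Every finite family of affine copies of $S$ has a common figure if and only if $S$ tiles an AP.
\end{thm}

\section{Overview of the proof}\label{sec:overview}

APs parallel to a primitive vector $v$ all tile $\{0,v,\dots,(N-1)v\}$ for a suitable $N$. So, as in \cite{KL}, we may assume that
\[
D_j=\{0,v_j,\dots,(q_j-1)v_j\}\qquad(j\in[k])
\]
with the $v_j$ pairwise non-parallel; we do not need them to be primitive. Put $q=q_1\cdots q_k$. The case $k=1$ is trivial, and by passing to the lattice generated by the $v_j$ we may assume that they span $\RR^d$. We call the points of $\ZZ^d$ \emph{cells}.

\begin{thm}\label{thm:tech}
Let $k\ge2$ and let $v_1,\dots,v_k$ be pairwise non-parallel and span $\RR^d$. There is a polytope $Q$, with the origin in its interior, such that for all large $n$ some common figure $B$ differs from $nQ\cap\ZZ^d$ in $O(n^{d-1})$ cells, all within distance $O(\log^2n)$ of the boundary of $nQ$. Moreover, there is a common figure of size $|B|-q$.
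\end{thm}

This implies Theorem~\ref{thm:main}. Unions of distant copies of the two figures give the second assertion of Theorem~\ref{thm:size}; the first follows from Lemma~\ref{lem:coprime} below.

We prove Theorem~\ref{thm:tech} by induction on $k$, using the hypothesis in the following form.
\begin{itemize}
\item[$(*)$] If $I\subsetneq[k]$, then every finite $Y\subset\ZZ^d$ is contained in a finite subset of $Y+\sum_{i\in I}\ZZ v_i$ that is tiled by $D_i$ for all $i\in I$.
\end{itemize}
This is trivial for $|I|\le1$. Otherwise it follows by applying Theorem~\ref{thm:tech} in each coset of $\sum_{i\in I}\ZZ v_i$ that meets $Y$. The construction has four steps.

\begin{enumerate}
\item \textbf{Background tilings.} We construct random tilings of $\ZZ^d$, one by each $D_j$, that all arise from a single bounded integer function $t$.
\item \textbf{Polytope with random boundary.} We truncate a zonotope, dilate it, and attach random caps of bounded size, which are built using $(*)$. In the resulting set $B_0$, a positive proportion of the lines are tileable in agreement with the background.
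\item \textbf{Tile divisibility.} We find a multiset $H$ of \emph{virtual holes} such that $B_0-H$ solves the integral relaxation of the problem. Cutting off $t$ gives such a solution with a dense layer of errors on the boundary. We divide this layer into $m+1$ classes of stripes and push the classes inwards by geometrically increasing distances. At any given depth only a proportion $O(1/m)$ of the lines are then disturbed.
\item \textbf{Moving holes.} The virtual holes on a line have the right residues, but may be in the wrong order. We replace each by a gadget of real holes, using the undisturbed lines.
\end{enumerate}

Three ideas are taken from Keevash and Lim~\cite{KL}: random caps as a source of usable lines, the integral relaxation, and the gadget in Step 4, which we adapt to work at the boundary. Steps 1 and 3 replace their almost-perfect matching, their cover down step and their polynomial decomposition theorem~\cite{KL2}, none of which is used here.

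\subsection{Polynomials and states}

We identify finite multisets with finitely supported functions on $\ZZ^d$ and with Laurent polynomials, as is usual in discrete tomography~\cite{HT}. Polynomials act on all functions by $(x^af)(y)=f(y-a)$. We write $f|_U$ for the function equal to $f$ on $U$ and to $0$ elsewhere. Put
\[
D_I=\prod_{i\in I}D_i,\qquad P=D_{[k]},\qquad P_j=D_{[k]\setminus\{j\}}.
\]
Fix a linear map $\pi:\ZZ^d\to\ZZ^2$ such that the $\pi v_j$ are pairwise linearly independent, and let $\lambda_j(y)=\det(\pi v_j,\pi y)$. Then $\lambda_j(v_i)=0$ exactly when $i=j$.

\begin{lem}\label{lem:coprime}
Over $\ZZ$ or $\ZZ/q\ZZ$, a Laurent polynomial divisible by $D_i$ for every $i\in I$ is divisible by $D_I$.
\end{lem}
\begin{proof}
The quotient ring by $D_j$ is graded by $\lambda_j$. For $i\ne j$, the top-degree part of $D_i$ is a single monomial, so multiplication by $D_i$ is injective in this ring. Hence $D_j\mid D_{I\setminus\{j\}}g$ implies $D_j\mid g$, and we conclude by induction on $|I|$.
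\end{proof}

A \emph{$j$-line} is a coset of $\ZZ v_j$. A \emph{run} of a set on a line is a maximal block of consecutive cells, so a finite set is tiled by $D_j$ exactly when its runs on $j$-lines have lengths divisible by $q_j$.

When discussing one $j$-line we identify it with $\ZZ$, with $v_j$ as the unit \emph{step}, and take congruences modulo $q_j$. Let $e_r$, for $r\in\ZZ/q_j\ZZ$, be the standard basis of $\ZZ^{q_j}$. The \emph{cut} $\tau$ is the gap between $\tau-1$ and $\tau$. The \emph{flux} and the \emph{state} of a finitely supported $f$ at this cut are
\[
\varphi_f(\tau)=\sum_{y<\tau}f(y)(e_y-e_{y+1}),\qquad \sigma_f(\tau)=e_\tau+\varphi_f(\tau).
\]
If $f=D_jg$, then telescoping gives
\begin{equation}\label{eq:flux}
\varphi_f(\tau)=\sum_{\tau-q_j<y<\tau}g(y)(e_y-e_\tau).
\end{equation}
So a multiple of $D_j$ has zero flux unless it \emph{straddles} the cut, that is, has support on both sides of it. If $f$ is a tiled set and the tile covering $\tau$ begins at $\gamma$, then $\sigma_f(\tau)=e_\gamma$.

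\subsection{Organisation of the paper and notation}

Sections~\ref{sec:back}--\ref{sec:tile} carry out the four steps in order, and Section~\ref{sec:shapes} proves Theorem~\ref{thm:shapes}. We put $L=\lceil\log^2n\rceil$. The integer $m$ is a large constant chosen in Section~\ref{sec:tile}, and $n$ is large in terms of $m$. Until that choice, all other constants, including implicit ones, depend only on $D_1,\dots,D_k$. In particular, they do not depend on $m$, $n$ or the random choices.

\section{Background tilings}\label{sec:back}

\begin{lem}\label{lem:back}
There are constants $N_j$, independent random variables $\xi_{j,r}$ $(j\in[k]$, $r\in\ZZ)$, and a function $t:\ZZ^d\to\ZZ$ determined by them, with $|t|=O(1)$ and $Pt=1$, such that the following holds. For every $j$ and $y$, the value $(P_jt)(y)$ is $0$ or $1$, depends only on $\xi_{j,\lfloor\lambda_j(y)/N_j\rfloor}$, and is $1$ with probability $\Omega(1)$.
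\end{lem}

Since $D_j(P_jt)=1$, the function $P_jt$ marks the first cells of a tiling of $\ZZ^d$ by $D_j$. We call this the \emph{background tiling}.

By composing with $\pi$, it suffices to prove the lemma for $d=2$, which we assume in this section. We first solve $Pt=1$ periodically; for integer solutions of such equations in general, see Greenfeld and Tao~\cite{GT}. \emph{Periodic} means invariant under a subgroup of finite index. Let $\Gamma_j$ be the cylinder $\ZZ^2/\ZZ q_jv_j$. In it, each $j$-line becomes a cycle of length $q_j$, and the level sets of $\lambda_j$ are finite. Any function annihilated by $D_j$ is well defined on $\Gamma_j$.

\begin{lem}\label{lem:periodic}
There are periodic $\Phi_j:\ZZ^2\to\ZZ$ with $D_j\Phi_j=0$ and $\sum_j\Phi_j\equiv1\pmod q$.
\end{lem}
\begin{proof}
Let $\mathcal R$ be the ring of Laurent polynomials over $\ZZ/q\ZZ$. By Lemma~\ref{lem:coprime}, $\mathcal R/(P)$ embeds in $\bigoplus_j\mathcal R/(D_j)$. The coefficients of $P$ sum to $q$, so summing coefficients defines a homomorphism $\mathcal R/(P)\to\ZZ/q\ZZ$. It extends to the direct sum, because $\ZZ/q\ZZ$ is an injective module over itself. Evaluating the extension on monomials gives $\phi_j:\ZZ^2\to\ZZ/q\ZZ$ with $D_j\phi_j=0$ and $\sum_j\phi_j=1$.

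It follows that $P_j\phi_j=q/q_j$. As $P_j$ has a single monomial of largest $\lambda_j$-degree and a single one of smallest, a solution of this equation on $\Gamma_j$ is determined by its values on a bounded number of consecutive levels. So there are finitely many solutions. Every translate of $\phi_j$ is one, and hence $\phi_j$ is periodic.

Lift $\phi_j$ to $\phi_j'$ with values in $\{0,\dots,q-1\}$. Then $D_j\phi_j'$ is divisible by $q$ and constant on $j$-lines. Take a periodic set $E$ that meets every $j$-line in one residue class modulo $q_j$, and put $\Phi_j=\phi_j'-(D_j\phi_j')|_E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:back}]
The function $t_0=(1-\sum_j\Phi_j)/q$ is bounded and integer valued, and $Pt_0=1$. For each $j$ we will find a bounded integer function $s_j$, with $D_js_j=0$, such that $P_j(t_0+s_j)$ has the stated properties. As $P_is_j=0$ for $i\neq j$, we can then take $t=t_0+\sum_js_j$.

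Fix $j$ and work on $\Gamma_j$, where $\Theta:=P_jt_0=1/q_j-P_j\Phi_j/q$ is well defined. Let $M$ be the group of finitely supported integer functions with sum zero on every cycle, and let $M_\QQ$ be its rational span. Choose a period $z$ of $\Phi_j$ with $\lambda_j(z)>0$ that lies in $\ZZ q_iv_i+\ZZ q_jv_j$ for all $i\ne j$. On the cylinder every such $D_i$ divides $1-x^z$, so
\begin{equation}\label{eq:M}
(1-x^{cz})^kM\subseteq P_jM\qquad\text{for all }c\in\ZZ.
\end{equation}

Let $U=\{y\in\Gamma_j:0\le\lambda_j(y)<h\lambda_j(z)\}$ for a large integer $h$. We claim that there is a function $g$, positive on $U$ and zero elsewhere, with $g-\Theta|_U\in P_jM_\QQ$. Obtain $U'$ from $U$ by deleting a bounded number of levels at each end, so that $P_j(\Phi_j|_{U'})$ is supported in $U$. Then
\[
\Theta|_U+\tfrac1qP_j(\Phi_j|_{U'})=\tfrac1{q_j}1_U+g_-+g_+,
\]
where $g_-,g_+\in M_\QQ$ are supported on the first and last $O(1)$ levels of $U$ respectively, and are bounded independently of $h$. Replace $g_-$ by the average of $(1-(1-x^{cz})^k)g_-$ over $1\le c\le h/2k$, and treat $g_+$ in the same way with $-z$ in place of $z$. By \eqref{eq:M}, this changes the function by an element of $P_jM_\QQ$. The averages are supported in $U$ and have values $O(1/h)$. This proves the claim, and we fix $h$.

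Choose $C\geq 2$ with $C(g-\Theta|_U)\in P_jM$. Then $Cg$ is a positive integer function on $U$ with sum $C$ on each cycle. So $Cg=\sum_{c\in\ZZ/C\ZZ}\theta_c$, where each $\theta_c$ is the indicator of a set with one cell in each cycle of $U$.

We arrange these sets using Prouhet's partition~\cite{Pr}. Let $\Pi_c(Y)$ be the sum of $Y^i$ over those $0\le i<C^k$ whose digit sum in base $C$ is $c$ modulo $C$. The $\Pi_c$ are congruent to each other modulo $(1-Y)^k$, since for each $C$-th root of unity $\omega\ne1$ the polynomial
\[
\sum_c\omega^c\Pi_c(Y)=\prod_{r=0}^{k-1}\sum_{i=0}^{C-1}\omega^iY^{iC^r}
\]
vanishes to order $k$ at $1$. Take $Y=x^{hz}$. As $\theta_c-\Theta|_U\in M$, \eqref{eq:M} shows that for each $\xi\in\ZZ/C\ZZ$,
\[
\sum_c\Pi_c(Y)(\theta_{c+\xi}-\Theta|_U)\equiv\Pi_0(Y)\,C(g-\Theta|_U)\equiv0\pmod{P_jM}.
\]
Write the left side as $P_js^\xi$ with $s^\xi\in M$. Let the $\xi_{j,r}$ be uniform in $\ZZ/C\ZZ$, and put $N_j=C^kh\lambda_j(z)$ and $s_j=\sum_{r\in\ZZ}Y^{rC^k}s^{\xi_{j,r}}$. Then $s_j$ is bounded, and on the strip $rN_j\le\lambda_j<(r+1)N_j$ we have
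\[
\Theta+P_js_j=Y^{rC^k}\sum_c\Pi_c(Y)\theta_{c+\xi_{j,r}}.
\]
This has values in $\{0,1\}$. Since $g>0$, each value is $1$ with probability at least $1/C$.
\end{proof}

\section{Polytope with random boundary}\label{sec:poly}

\subsection{The polytope}

Let $Z=\sum_j[-v_j,v_j]$. For each non-empty proper face of $Z$, choose an integer linear form $w$ that is maximised on $Z$ exactly at this face, and call the face $F_w$. The letter $w$ will always denote one of these forms. Write $w\preceq w'$ if $F_w\subseteq F_{w'}$.

Let $I_w=\{j:w(v_j)=0\}$, a proper subset of $[k]$. For $j\notin I_w$, let $u_j^w\in\{\pm v_j\}$ satisfy $w(u_j^w)<0$. A point $\sum_j\theta_jv_j$ with all $|\theta_j|\le1$ lies in $F_w$ exactly when $\theta_jv_j=-u_j^w$ for all $j\notin I_w$. Hence
\begin{equation}\label{eq:signs}
w\preceq w'\quad\Longrightarrow\quad I_w\subseteq I_{w'}\ \text{ and }\ u_j^w=u_j^{w'}\text{ for all }j\notin I_{w'}.
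\end{equation}

We apply the standard operation of truncating all faces. For a small constant $\varepsilon>0$, put $h_w=\max_Zw-\varepsilon^{1+\dim F_w}$ and $Q=\{y:w(y)\le h_w\text{ for all }w\}\subset Z$. Let $K=nQ\cap\ZZ^d$, and define the \emph{depth} $\dep_w(y)=h_wn-w(y)$.

\begin{lem}\label{lem:chain}
There is a constant $\delta>0$ such that, for every $y$ within distance $\delta n$ of $nQ$, the forms $w$ with $\dep_w(y)\le\delta n$ are totally ordered by $\preceq$.
\end{lem}
\begin{proof}
By scaling and compactness, it suffices to show that no point of $Q$ has $w=h_w$ and $w'=h_{w'}$ for incomparable $w,w'$. Put $s_{F_w}=\max_Zw-w$ and $s_\emptyset=1$, with $\dim\emptyset=-1$. There is $C$, independent of $\varepsilon$, such that $s_{F\cap F'}\le C(s_F+s_{F'})$ on $Z$ for all faces $F,F'$, since it is enough to check this at the vertices. Now $F_w\cap F_{w'}$ has some dimension $r$ smaller than those of $F_w$ and $F_{w'}$. A point as above would therefore give $\varepsilon^{1+r}\le2C\varepsilon^{2+r}$, which is false for small $\varepsilon$.
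\end{proof}

A \emph{frame} at $y\in K$ is a choice of $u_j\in\{\pm v_j\}$ for each $j$ such that $w(u_j)\le0$ whenever $\dep_w(y)\le\delta n$. Frames exist by Lemma~\ref{lem:chain} and \eqref{eq:signs}. For a frame, $y+\sum_j\theta_ju_j\in K$ for all integers $0\le\theta_j\le cn$, where $c>0$ is a constant. In particular, if a $j$-line meets $K$, then the intersection, which we call its \emph{chord}, has $\Omega(n)$ cells.

\subsection{Caps}

\begin{defn}
A \emph{cap} on a set $K'$ is a finite set $X$ disjoint from $K'$ such that each run of $X$ on a $j$-line either has length divisible by $q_j$ or is next to a cell of $K'$ on that line.
\end{defn}

If $X$ is a cap on $K$, then all runs of $K\cup X$ are tileable except perhaps those containing a chord, which we call the \emph{main runs}. The next lemma is our only use of the induction hypothesis.

\begin{lem}\label{lem:cone}
Let $w_1\prec\dots\prec w_s$, let $b_1,\dots,b_s\ge0$ be integers, and let $K'$ be the set of cells with $w_r\le b_r$ for all $r$. There is a cap $X$ on $K'$ such that, for each $j\notin I_{w_1}$, the run of $K'\cup X$ through $0$ on $\ZZ v_j$ is a half-line whose end lies in $\ZZ q_jv_j$.
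\end{lem}
\begin{proof}
Write $I_r=I_{w_r}$, $I_{s+1}=[k]$ and $u_j=u_j^{w_1}$. By \eqref{eq:signs}, $w_r(u_j)\le0$, with equality exactly when $j\in I_r$. The complement of $K'$ is partitioned into the sets
\[
\Omega_r=\{y:w_r(y)>b_r,\ w_{r'}(y)\le b_{r'}\text{ for all }r'>r\}.
\]
A \emph{layer} of $\Omega_r$ is its intersection with a level set of $w_r$. It is invariant under $v_i$ for $i\in I_r$.

Starting from $X=\emptyset$, perform the following stage for $r=s,s-1,\dots,1$.
\begin{enumerate}
\item Choose $b_r'>b_r$, at least as large as every value of $w_r$ on the current $X$, and divisible by $q_jw_r(u_j)$ for all $j\notin I_r$.
\item For each $j\in I_{r+1}\setminus I_r$, add all cells $-\tau u_j\notin K'$ with $\tau\ge0$ and $w_r(-\tau u_j)\le b_r'$.
\item Go through the layers of $\Omega_r$ from level $b_r'$ down to level $b_r+1$. Use $(*)$ to enlarge the part of $X$ in the current layer to a finite subset of that layer tiled by every $D_i$, $i\in I_r$. Then, for each cell $y$ of this subset and each $j\notin I_r$, add $y+u_j$ unless it lies in $K'$.
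\end{enumerate}
All cells added in stage $r$ lie in $\Omega_1\cup\dots\cup\Omega_r$, and no layer changes after it has been treated. In particular $w_r\le b_r'$ on the final $X$. So for $j\in I_{r+1}\setminus I_r$, the run through $0$ ends exactly at level $b_r'$, at a cell of $\ZZ q_jv_j$.

To see that $X$ is a cap, take $y\in X\cap\Omega_r$ and $j\in[k]$. If $j\in I_r$, then the $j$-line through $y$ lies in one layer, where $X$ is tiled by $D_j$. If $j\notin I_r$, then $y+u_j$ lies in $K'$ or in $X\cap\Omega_{r'}$ for some $r'\le r$. As $j\notin I_{r'}$, we can repeat this step, and since $X$ is finite the run reaches $K'$.
\end{proof}

\begin{lem}\label{lem:cap}
There is a constant $C_0$ such that the following holds for large $n$. Let $y\in K$ and $u_j\in\{\pm v_j\}$ satisfy $y+\lfloor\sqrt n\rfloor u_j\in K$ for all $j$. Then there is a cap $X$ on $K$ with $|X|\le C_0$ such that, for each $j$, the main run on the $j$-line through $y$ is tileable, with $y$ the first cell of its tile in the direction $u_j$.
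\end{lem}
\begin{proof}
Suppose not. Take a sequence of instances, with $n\to\infty$ and fixed $u_j$, in which the least size of such a cap tends to infinity (counting it as infinite if there is none).

Orient the $k$ chords through $y$ by the $u_j$. We must extend each chord at its rear end to a cell congruent to $y$, and at its front end to a cell congruent to $y-u_j$, modulo $q_jv_j$. Pass to a subsequence in which the distance between any two of the $2k$ ends is either bounded or tends to infinity. This groups the ends into clusters. The front ends are far from $y$ and the chords are pairwise non-parallel, so a cluster is either a single end or a set of rear ends at bounded distance from $y$. In both cases there is a cell $y'$, at bounded distance from the cluster, that lies on each of its chords in the required residue class.

Pass to a further subsequence in which each $\lfloor\dep_w(y')\rfloor$ is constant or tends to infinity. By Lemma~\ref{lem:chain}, $K-y'$ then agrees with a fixed set $K'$ as in Lemma~\ref{lem:cone} on balls of radius tending to infinity. The chords of the cluster end near $y'$, so their directions are not in $I_{w_1}$. Lemma~\ref{lem:cone} gives a fixed cap whose translate by $y'$ extends them correctly. For large $n$, the union of these translates over all clusters is a suitable cap of bounded size, a contradiction.
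\end{proof}

\subsection{Random caps}

Call two cells \emph{adjacent} if they differ by some $\pm v_j$. Declare each cell outside $K$ open with probability $1/2$, independently of each other and of the $\xi_{j,r}$. Let $X$ be the union of those components of the open set that have at most $C_0$ cells, are adjacent to $K$, and are caps on $K$. Then $X$ is a cap on $K$, and we put $B_0=K\cup X$.

For a $j$-line meeting $K$, we always write $[\alpha,\beta)$ for its chord, $[\alpha',\beta')$ for its main run in $B_0$, and $\gamma$ for the residue at which its background tiles begin.

\begin{defn}
The line is \emph{pure} if $\alpha'\equiv\beta'\equiv\gamma$. A pair $(y,u_j)$ is \emph{good} if the $j$-line through $y$ is pure and $y$ is the first cell of its background tile in the direction $u_j$.
\end{defn}

\begin{lem}\label{lem:good}
\begin{enumerate}
\item For $y$ and $u_j$ as in Lemma~\ref{lem:cap}, with probability $\Omega(1)$ all $k$ pairs $(y,u_j)$ are good.
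\item Whether $(y,u_j)$ is good is determined by a fixed set of $O(1)$ of the independent variables. As $y$ moves along an $i$-line with $i\ne j$, each variable lies in this set for $O(1)$ positions of $y$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the cap from Lemma~\ref{lem:cap}; its components are also caps. With probability $\Omega(1)$ its cells are open, and all other cells outside $K$ adjacent to it or to the $2k$ chord ends are closed. The main runs through $y$ are then as in Lemma~\ref{lem:cap}. By Lemma~\ref{lem:back}, each of the $k$ background tilings independently has the required residue with probability $\Omega(1)$.

For (2), the variables needed are $\xi_{j,\lfloor\lambda_j(y)/N_j\rfloor}$ and those of the cells within distance $O(1)$ of the two chord ends. These cells have $\lambda_j=\lambda_j(y)+O(1)$, and $\lambda_j(v_i)\ne0$.
\end{proof}

\section{Tile divisibility}\label{sec:div}

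This section is deterministic and applies to every outcome of the random choices. Suppose that $H$ is supported on $K$ and that $P$ divides $f=B_0-H$. On a line meeting $K$, all runs of $B_0$ other than the main one are tileable, so
\begin{equation}\label{eq:state}
\sigma_f(\tau)=e_{\alpha'}+\sum_{y<\tau}H(y)(e_{y+1}-e_y)\quad(\alpha\le\tau\le\beta),\qquad \sigma_f(\beta)=e_{\beta'}.
\end{equation}
The second identity holds because $f$ has zero flux to the right of its support.

\begin{lem}\label{lem:H}
There is a multiset $H$ of cells of $K$ such that $P$ divides $B_0-H$ and the following hold.
\begin{enumerate}
\item $|H|=O(2^mn^{d-1})$, and $H$ lies within distance $O(2^mL)$ of the boundary of $nQ$.
\item In any ball of radius $L$, there are $O(1)$ elements of $H$ on any $j$-line, and $O(L/m)$ on any plane parallel to two of the $v_j$.
\item At every cut $\alpha\le\tau\le\beta$ of a line meeting $K$, the state of $B_0-H$ has entries $O(1)$. It is one of $e_{\alpha'},e_{\beta'},e_\gamma$ unless the line contains an element of $H$ within $2L$ steps of $\tau$.
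\end{enumerate}
\end{lem}

\subsection{Cutting off the background}

Let $K^+$ be the set of cells within a large constant distance of $K$, and put $f_0=P(t|_{K^+})$. Then $f_0=1$ on $K$. By \eqref{eq:flux}, $f_0$ has state $e_\gamma$ at every cut $\alpha\le\tau\le\beta$. Define
\[
\Omega_w=\{y:\dep_w(y)<0,\ \dep_{w'}(y)\ge0\text{ for all }w'\succ w\}.
\]
This set is disjoint from $K$ and, by \eqref{eq:signs}, invariant under $v_i$ for $i\in I_w$.

\begin{lem}\label{lem:G}
We have $B_0-f_0=\sum_wD_{I_w}G_w$, where $G_w$ is an integer function with $|G_w|=O(1)$, supported in $\Omega_w$ and within distance $O(1)$ of $K$.
\end{lem}
\begin{proof}
The function $B_0-f_0$ is supported on cells outside $K$ at distance $O(1)$ from it. By Lemma~\ref{lem:chain}, each such cell lies in exactly one $\Omega_w$. So it suffices to treat $f_0|_{\Omega_w}$ and $X\cap\Omega_w$. Restriction to $\Omega_w$ commutes with multiplication by $D_{I_w}$, which deals with the first.

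For the second, let $X'$ be a component of $X$ and $i\in I_w$. The $i$-lines in $\Omega_w$ miss $K$, so $D_i$ tiles $X'\cap\Omega_w$. By Lemma~\ref{lem:coprime}, $D_{I_w}$ divides $X'\cap\Omega_w$. Up to translation there are boundedly many possibilities for this set, so the quotient is bounded and supported within distance $O(1)$ of $X'$.
\end{proof}

A \emph{source} is a triple $(w,b,y)$ with $G_w(b)\ne0$ and $y\in b+\supp D_{I_w}$. Then $y\in\Omega_w$ is within distance $O(1)$ of $K$. There is a constant $C_1$ such that
\begin{equation}\label{eq:inward}
y+\sum_{j\notin I_w}\theta_ju_j^w\in K\quad\text{for all integers }\theta_j\ge0\text{ with }C_1\le\sum_j\theta_j\le\sqrt n.
\end{equation}
Indeed, only forms $w'$ with $\dep_{w'}(y)\le\delta n$ matter, and these are comparable with $w$. If $w'\preceq w$, then every step increases $\dep_{w'}$ by at least $1$. If $w'\succ w$, then $\dep_{w'}(y)\ge0$ and no step decreases it.

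\subsection{Pushing the errors inwards}

For $\emptyset\ne T\subseteq[k]\setminus I_w$ put $u_T=\sum_{j\in T}u_j^w$, so that $w(u_T)<0$. Given an integer linear form $\psi$, consider the injective maps
\[
\Lambda_{w,T}:\ker w\to\RR^d,\qquad b\mapsto b+q\psi(b)u_T.
\]
Write $v_i=b_0+\theta u_T$ with $b_0\in\ker w$. Then $v_i$ lies in the image only if $q\psi(b_0)=\theta$, which is a non-trivial condition on $\psi$. We can therefore fix $\psi$ so that no $v_i$ lies in the image of any $\Lambda_{w,T}$. The preimage of each plane $\RR v_i+\RR v_{i'}$ is then a line. Fix an integer linear form $\psi'$ that vanishes identically on none of these lines.

Define the \emph{class} of a cell $b$ and its \emph{displacement} by
\[
\chi(b)=\operatorname{dist}(\psi'(b),2m\ZZ),\qquad c(b)=q\bigl(2^{\chi(b)}L+(\psi(b)\bmod L)\bigr).
\]
The Lipschitz constant of $\chi$ is bounded independently of $m$. So there is a constant $0<\kappa<1$ such that $c(b')\ge2\kappa c(b)$ for any sources $(w,b,y)$ and $(w',b',y')$ with $y,y'$ at most $C_1$ steps apart on a line. Put
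\begin{equation}\label{eq:f1}
f_1=f_0+\sum_w\sum_bG_w(b)\,x^bD_{I_w}\prod_{j\notin I_w}\bigl(1-x^{c(b)u_j^w}\bigr).
\end{equation}
Since $q\mid c(b)$, every term is divisible by $P$. By Lemma~\ref{lem:G}, $f_1=B_0-H_1$, where $H_1$ is supported on the cells $y+c(b)u_T$ with $(w,b,y)$ a source and $T\ne\emptyset$.

We also mark cells at regular intervals along the edges of these parallelepipeds. A \emph{post} is a cell
\[
p=y+c(b)u_T-rLu_j^w,
\]
where $(w,b,y)$ is a source, $j\in T\subseteq[k]\setminus I_w$, and $r$ is an integer with $0\le rL\le c(b)$. If $T=\{j\}$, we require in addition that $rL\le(1-\kappa)c(b)$. Posts are counted once for each choice of $(w,b,y,T,j,r)$. They lie in $K$ by \eqref{eq:inward}, they include the support of $H_1$, and they satisfy
\begin{equation}\label{eq:depth}
\dep_w(p)=\Theta(2^{\chi(b)}L).
\end{equation}

\begin{lem}\label{lem:posts}
In any ball of radius $O(L)$, there are $O(1)$ posts within distance $O(1)$ of any $i$-line, and $O(L/m)$ posts within distance $O(1)$ of any plane parallel to $v_i$ and $v_{i'}$.
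\end{lem}
\begin{proof}
Fix $w$, $T$, $j$ and $y-b$, for which there are $O(1)$ choices. Within the ball $\dep_w$ varies by $O(L)$, so \eqref{eq:depth} leaves $O(1)$ values of $\chi(b)$. Fix one. This determines $c(b)$ up to $O(L)$. Considering $\dep_w(p)$ again leaves $O(1)$ values of $r$, and we fix one. Now $b$ is confined to a ball of radius $O(L)$, so we may also fix $\lfloor\psi(b)/L\rfloor$.

After these choices, $p$ is a fixed translate of $b+q\psi(b)u_T$, and $b$ is within distance $O(1)$ of the hyperplane $\dep_w=0$. By the choice of $\psi$, if $p$ is near a given $i$-line then $b$ is within distance $O(1)$ of a given point. If $p$ is near a given plane, then $b$ is within distance $O(1)$ of a given segment of length $O(L)$, parallel to $\Lambda_{w,T}^{-1}(\RR v_i+\RR v_{i'})$. Among such cells, $\psi'$ takes each value $O(1)$ times and ranges over an interval of length $O(L)$. As $\chi(b)$ is fixed, $\psi'(b)$ lies in at most two residue classes modulo $2m$. This leaves $O(L/m)$ cells.
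\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
We first compute the states of $f_1$ on a $j$-line meeting $K$. Expand the sum in \eqref{eq:f1} into \emph{pieces} with bounded coefficients, each a multiple of $D_j$ supported on one $j$-line, as follows.
\begin{itemize}
\item If $j\in I_w$, the pieces are translates of $D_j$. Those that have not been displaced lie in $\Omega_w$, on lines missing $K$. The others consist of posts.
\item If $j\notin I_w$, the pieces are $x^{y+c(b)u_T}-x^{y+c(b)u_{T\setminus\{j\}}}$, with $j\in T$. Call such a piece \emph{initial} if $T=\{j\}$.
\end{itemize}
The state of $f_1$ at $\tau$ is $e_\gamma$ plus a bounded contribution from each piece straddling $\tau$.

A non-initial piece on our line lies in $K$, and if it straddles $\tau$ then one of its posts is within $L+1$ steps of $\tau$. An initial piece starts outside $K$, within $C_1$ steps of an end of the chord, and has length $o(n)$. So $O(1)$ initial pieces belong to each end. Together with Lemma~\ref{lem:posts}, this shows that all states are bounded.

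Suppose that the line has no post within $2L$ steps of $\tau$. Then only initial pieces can straddle $\tau$. If none does, the state is $e_\gamma$. Otherwise, suppose that the piece of the source $(w,b,y)$ straddles $\tau$ and belongs to the left end. Since $\tau$ avoids its posts, $\tau$ is less than $\kappa c(b)$ steps from $y$. By the choice of $\kappa$, every initial piece at the left end straddles $\tau$. These are exactly the pieces that straddle $\alpha$, and their flux is constant where they straddle. So the state at $\tau$ equals the state at $\alpha$, which is $e_{\alpha'}$ by \eqref{eq:state}. At the right end the same argument gives $e_{\beta'}$.

It remains to remove the negative coefficients. For each post $p$, take a frame $(u_j)$ at $p$ and put
\[
E_p=x^p\prod_j\bigl(1+x^{u_j}+\dots+x^{(q_j-1)u_j}\bigr).
\]
This is a translate of $P$ supported in $K$ and containing $p$. By Lemma~\ref{lem:posts}, $H_1$ is bounded. So for a large constant $C$, the function $H=H_1+C\sum_pE_p$ satisfies $H\ge\sum_pE_p$. In particular, $H$ is a multiset containing every post, and $P$ divides $B_0-H$.

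There are $O(n^{d-1})$ sources, each with $O(2^m)$ posts, which with \eqref{eq:depth} gives (1). Lemma~\ref{lem:posts} gives (2). Finally, $O(1)$ of the $E_p$ straddle any cut, and if one does then the line has an element of $H$ within $O(1)$ steps of the cut. This gives (3).
\end{proof}

\section{From virtual holes to a common figure}\label{sec:tile}

From now on, repeated elements of $H$ are treated as distinct. Each $a\in H$ will be replaced by one real hole on each of its $k$ lines, called its \emph{targets}, together with further holes on other lines.

\subsection{Choosing the targets}

Let $A$ be a large constant and $0<\eta<1/q$ a small one.

\begin{defn}
A \emph{plan} consists of a cell $a\in K$, a frame $(u_j)$ at $a$, and for each $j$ a set $J_j\subset[-AL,AL]$ of $\lfloor\eta L\rfloor$ consecutive multiples of $q_j$. We require that $a+\sum_j(c_j+\theta_j)u_j\in K$ for all $c_j\in J_j\cup\{0\}$ and all integers $0\le\theta_j\le2\sqrt n$.
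\end{defn}

\begin{lem}\label{lem:plans}
For suitable $A$ and $\eta$, one can assign a plan to each $a\in H$ so that the following holds on every $j$-line meeting $K$. However we choose a target $a+c_ju_j$ with $c_j\in J_j$ for each $a\in H$ on the line, the targets are distinct, and deleting them from $B_0$ leaves this line tileable.
\end{lem}
\begin{proof}
Let $z_1\le\dots\le z_\nu$ be the elements of $H$ on the line. Split them into groups at the gaps longer than $5L$. By Lemma~\ref{lem:H}(3) and \eqref{eq:state}, the states before and after a group are basis vectors, say $e_r$ and $e_{r'}$. Let $\nu_i$ be the number of elements of the group congruent to $r+i$, for $0\le i<q_j$. By \eqref{eq:state}, for $i\ge1$ the difference $\nu_{i-1}-\nu_i$ is $1$ if $r'\equiv r+i$ and $0$ otherwise.

We can therefore list the whole group with residues $r,r+1,r+2,\dots$, always taking the leftmost unused element of the required residue, and $r'\equiv r+\sum_i\nu_i$. The states are bounded, so in any initial segment of the group the counts of the different residues differ by $O(1)$. Hence the place of each element in the list is within $O(1)$ of its place in increasing order. Concatenating the lists gives an ordering $y_1,\dots,y_\nu$ with
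\[
y_s\equiv\alpha'+s-1,\qquad\beta'\equiv\alpha'+\nu,\qquad|y_s-z_s|=O(L).
\]
If we delete cells $y_1'<\dots<y_\nu'$ of the chord with $y_s'\equiv y_s$, then the main run splits into runs of lengths divisible by $q_j$.

By Lemma~\ref{lem:H}(2), there are disjoint real intervals $S_1<\dots<S_\nu$ of length $\Omega(L)$ with $S_s$ within $O(L)$ of $y_s$. Apply to them the increasing affine map taking $[\alpha,\beta]$ onto $[\alpha+CL,\beta-CL]$, for a large constant $C$. The intervals keep these properties, and if $y_s$ is in an outer quarter of the chord, then $S_s$ now lies on the inner side of $y_s$. Fix a frame at each element of $H$, and choose $J_j$ for $a=y_s$ so that its targets lie in $S_s$.

Finally, we check the containment required of a plan. Only forms with $\dep_w(a)<n^{2/3}$ matter. For these, $w(u_j)\le0$ for every $j$. If $w(u_j)<0$, then the chord ends $O(n^{2/3})$ steps from $a$ in the direction $-u_j$, so $J_j$ consists of positive numbers. Thus the depth does not decrease.
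\end{proof}

\subsection{The gadget}

The following is the cube with corner gadgets of \cite[Section 7]{KL}, except that here all the corner gadgets point along the frame.

Fix a plan. A \emph{choice} for it consists of \emph{parameters} $c_j\in J_j$ and $g_{j,r}$, for $j\in[k]$ and $1\le r<q_j$. Here $g_{j,r}$ is one of the first $\lfloor\eta L\rfloor$ integers that exceed $(A+r)L$ and are congruent to $r$ modulo $q_j$. Put $g_{j,0}=0$. Every plan has the same number $N=\Theta(L^{q_1+\dots+q_k})$ of choices.

A \emph{label} is a pair $(T,s)$ with $T\subseteq[k]$ and $s\in\prod_j\{0,\dots,q_j-1\}$. Its cell is
\[
y(T,s)=a+\sum_{j\in T}c_ju_j+\sum_jg_{j,s_j}u_j\in K.
\]
The \emph{gadget} consists of the cells $y(T,0)$ with $|T|$ odd and the cells $y(T,s)$ with $|T|$ even, $T\ne\emptyset$ and $s\ne0$. Its \emph{auxiliary $j$-lines} are the $j$-lines through the cells $y(T,s)$ with
\begin{equation}\label{eq:aux}
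T\ne\emptyset,\qquad j\notin T,\qquad s_j=0.
\end{equation}
Call the choice \emph{good} if, for each $j$, these lines are distinct from each other and from the $j$-line through $a$, and all the pairs $(y(T,s),u_j)$ satisfying \eqref{eq:aux} are good.

\begin{lem}\label{lem:gadget}
For a good choice, the gadget meets the $j$-line through $a$ only in $a+c_ju_j$. Every other $j$-line that it meets is auxiliary. It meets the auxiliary $j$-line through $y=y(T,s)$ in cells $y+\theta_ru_j$, for $0\le r<q_j$, with $\theta_0<\dots<\theta_{q_j-1}$ and $\theta_r\equiv r\pmod{q_j}$.
\end{lem}
\begin{proof}
The $j$-line through a labelled cell is found by removing $j$ from $T$ and setting $s_j=0$. For a cell of the gadget, this gives a label as in \eqref{eq:aux} unless the cell is $y(\{j\},0)$.

Given $(T,s)$ as in \eqref{eq:aux}, one of $T$ and $T\cup\{j\}$ has even size. It supplies the cells with $r\ge1$, for which $\theta_r=g_{j,r}+\theta$ with a common $\theta\in\{0,c_j\}$. There is exactly one more cell, supplied by the even set if $s\ne0$ and by the odd set if $s=0$. It has $\theta_0\in\{0,c_j\}$. The order is as stated because $|c_j|<g_{j,1}<g_{j,2}<\cdots$.
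\end{proof}

We use the following two standard results.

\begin{thm}[McDiarmid~\cite{McD}]\label{thm:mcd}
Let $F$ be a function of finitely many independent random variables, such that changing the $i$-th changes $F$ by at most $p_i$. Then $\mathbb P(|F-\mathbb EF|\ge\theta)\le2\exp(-2\theta^2/\sum_ip_i^2)$ for all $\theta>0$.
\end{thm}

\begin{thm}[Haxell~\cite{Hax}]\label{thm:hax}
If the vertices of a finite graph of maximum degree at most $\Delta\geq1$ are partitioned into parts of size at least $2\Delta$, then some independent set has one vertex in each part.
\end{thm}

\begin{lem}\label{lem:rich}
There is a constant $\rho>0$ such that, with probability $1-o(1)$, every plan has at least $\rho N$ good choices.
\end{lem}
\begin{proof}
Fix a plan. Given two distinct labels, some parameter occurs in the formula for one of the two cells, say $y(T,s)$, and not in the other. If $(T,s)$ and $j$ satisfy \eqref{eq:aux}, then this parameter moves $y(T,s)$ along an $i$-line with $i\ne j$, and leaves the other cell fixed. So, by Lemma~\ref{lem:good}(2), all but a proportion $O(1/L)$ of the choices have two properties: the required lines are distinct, and the goodness of pairs with different labels depends on disjoint sets of variables.

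By the definition of a plan, Lemma~\ref{lem:good}(1) applies to each $y(T,s)$. Hence each such choice is good with probability $\Omega(1)$. The proportion $F$ of good choices therefore has expectation at least $2\rho$ for some constant $\rho>0$.

Let $p_i$ be the proportion of choices for which the $i$-th variable is involved in one of the pairs \eqref{eq:aux}. Lemma~\ref{lem:good}(2) gives $\sum_ip_i=O(1)$ and, since $T\neq\emptyset$ in \eqref{eq:aux}, also $p_i=O(1/L)$. By Theorem~\ref{thm:mcd}, $F<\rho$ with probability $e^{-\Omega(L)}$. The set of plans is not random and has size $n^{O(1)}$, so a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Fix an outcome as in Lemma~\ref{lem:rich}, and take $H$ and its plans from Lemmas~\ref{lem:H} and~\ref{lem:plans}. Let $R$ be a constant such that every gadget lies within distance $RL/4$ of its cell $a$, and $R/4\ge(A+3)\max_j|v_j|$.

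Call a good choice for $a\in H$ \emph{available} if none of its auxiliary lines contains an element of $H$ within distance $RL$ of $a$. Choices for distinct $a,a'\in H$ \emph{conflict} if $|a-a'|\le RL$ and they share an auxiliary line. We bound both obstructions using Lemma~\ref{lem:H}(2). Fix a label and $j$ as in \eqref{eq:aux}, and some $i\in T$.

First, fix all parameters for $a$ except $c_i$. As $c_i$ varies, the auxiliary line takes distinct positions in one plane parallel to $v_i$ and $v_j$. So $O(L/m)$ values of $c_i$ put a nearby element of $H$ on it. Hence $O(N/m)$ good choices are unavailable.

Second, fix $a$ and a $j$-line $\ell$. We count the choices, over all $a'\in H$ with $|a'-a|\le RL$, in which $y(T,s)\in\ell$. There are $O(N/L)$ ways to specify the frame and the values of all parameters other than $c_i$, since each parameter is an integer of size $O(L)$. Given these, $a'$ lies in a fixed plane parallel to $v_i$ and $v_j$, which leaves $O(L/m)$ possibilities, and $a'$ determines $c_i$. Hence every choice conflicts with $O(N/m)$ others.

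Neither $\rho$ nor these implicit constants depend on $m$. We now fix $m$ large enough that Theorem~\ref{thm:hax} applies to the conflict graph on the available choices. This selects an available choice for every $a\in H$, with no conflicts. Let $B$ be $B_0$ with all the selected gadgets deleted.

The gadgets lie in $K$, so $B$ is tileable on every line missing $K$. Consider a $j$-line meeting $K$. By Lemma~\ref{lem:gadget}, the cells deleted from it are the targets of its elements of $H$, together with one block of $q_j$ cells for each gadget in which it is auxiliary. Deleting only the targets leaves the line tileable, by Lemma~\ref{lem:plans}.

If there is a block, then the line is pure. The stretch spanned by the block is far from the other blocks, and more than $(A+3)L$ steps from every element of $H$ on the line. Each target is congruent to its element of $H$ and at most $AL$ steps from it. So on this stretch, the state after deleting the targets equals that of $B_0-H$, which is $e_\gamma$ by Lemma~\ref{lem:H}(3). Thus the tiling there agrees with the background. Read in the direction $u_j$, the cells of the block occupy positions $0,1,\dots,q_j-1$ of their tiles, in this order. Deleting them therefore leaves the line tileable and changes the tiling only on this stretch. Hence $B$ is a common figure, and Lemma~\ref{lem:H}(1) gives the stated bounds on its difference from $K$.

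Finally, take any plan at the origin and a good choice for it. Consider the $q$ cells $y(\{1,2\},s)$, with $s$ arbitrary. Every $j$-line that meets them is auxiliary for this choice, and meets them in a block of the kind just described. They are far from $H$ and from all the selected gadgets. By the same argument, deleting them from $B$ leaves a common figure of size $|B|-q$.
\end{proof}

\section{Other shapes}\label{sec:shapes}

We need the finite case of de Bruijn's theorem on number systems.

\begin{thm}[de Bruijn~\cite{dB}]\label{thm:db}
A finite set containing $0$ whose translates partition $\ZZ_{\ge0}$ has the form $\sum_{i=1}^r\{0,a_i,\dots,(b_i-1)a_i\}$, with positive integers $a_i$ and $b_i\geq 2$ such that $a_ib_i\mid a_{i+1}$.
\end{thm}

Such a set tiles a finite interval, and its least positive element divides all its elements.

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
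Suppose that $S$ tiles an AP $D\supseteq S$. An affine copy $gS$ tiles $gD$, and hence tiles the AP $gD\cap\ZZ^d$. Theorem~\ref{thm:main} now gives the common figures.

For the converse, we may replace $S$ by an affine copy and restrict to its affine span. So we may assume that $0$ is a vertex of the convex hull of $S$ and that $S$ generates $\ZZ^d$. Let $\mathcal G$ be the set of non-singular integer $d\times d$ matrices. Take common figures for larger and larger finite families $gS$ with $g\in\mathcal G$, translated so that the origin is a cell with least last coordinate. A subsequential limit of these figures and their tilings gives a set $B\subseteq\{y:y_d\ge0\}$ that contains $0$ and is tiled by every $gS$.

Fix an integer linear form $\mu$ that is positive on $S\setminus\{0\}$. For $a\in S\setminus\{0\}$, let $n_a$ be the greatest common divisor of the coordinates of $a$. We claim that, for some $C$,
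\[
y\in B,\quad z\in n_a\ZZ^d,\quad z_d\ge C(y_d+1)\qquad\Longrightarrow\qquad y+z\in B.
\]
Working in a basis that contains $a/n_a$, we can choose $g\in\mathcal G$ with $ga=z$ whose last row is within $O(1)$ of $z_d\mu/\mu(a)$. For large $C$, every non-zero cell of $gS$ then has last coordinate greater than $y_d$. So the tile covering $y$ must be $y+gS$, which proves the claim.

The $n_a$ have no common factor. Applying the claim once for each $a$ therefore produces cells of $B$ in every residue class modulo $n_{a_0}\ZZ^d$, for a fixed $a_0$. One more application shows that $B\supseteq\{y:y_d\ge h\}$ for some $h\ge0$. The intersection of $B$ with $(0,\dots,0,h)+(h+1)\ZZ^d$ is then a dilated half-space, and it is tiled by every $(h+1)gS$. So every $gS$ tiles $\{y:y_d\ge0\}$.

Let $\mu'$ be any integer form positive on $S\setminus\{0\}$, and take $g\in\mathcal G$ with last row $\mu'$. The tiling of the half-space by $gS$ is forced layer by layer, so it is invariant under horizontal translations. Hence $\mu'(S)$ tiles $\ZZ_{\ge0}$.

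If $d=1$, then Theorem~\ref{thm:db} shows that $S$ tiles an interval. Suppose that $d\ge2$, and take linearly independent $a,a'\in S$. Let $\mu'$ range over the integer forms with direction close to that of $\mu$. By Theorem~\ref{thm:db}, $\mu'(a)$ and $\mu'(a')$ are bounded integer multiples of the least positive element of $\mu'(S)$. So $\mu'(a)/\mu'(a')$ takes only finitely many values, contradicting the independence of $a$ and $a'$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Theorem~\ref{thm:main} holds in any abelian group, provided that the length of each AP divides the order of its difference whenever that order is finite. Indeed, we may assume that the group is $\ZZ^d\times F$ with $F$ finite, and take $B\times F$, where $B$ is a common figure for the projections of the APs whose differences have infinite order.
\item Some such proviso is needed. In $(\ZZ/3\ZZ)^2$, a common figure for the dominoes in the four directions would meet every line in $0$ or $2$ points. It would then have $5$ points, so no domino could tile it.
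\item Our argument makes no attempt to control the smallest common figure. Theorem~\ref{thm:size} gives the lower bound $2^k$ for $k$ pairwise non-parallel dominoes, and we leave the following question open.
\end{itemize}

\begin{prob}
For fixed $d$, how large can the smallest common figure of $k$ dominoes be, in terms of $k$ and their diameters?
\end{prob}

\end{document}
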